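\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\bfM}{\bm{M}}
\newcommand{\bfU}{\bm{U}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\bfzeta}{\bm{\zeta}}
\newcommand{\bfeta}{\bm{\eta}}
\newcommand{\barE}{\bar E^-[0,1]}

\begin{document}

\title[Rates of Convergence to Max-Stable Processes]{On Rates of Convergence to Max-Stable Processes and the Functional Domain of Attraction}
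\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the maxima of iid continuous processes to approach a max-stable process at a given rate, in the uniform distance between functional distribution functions. Margins and norming functions are arbitrary, and neither a von Mises condition nor a second order condition is imposed.

The rate $n^{-\delta}$ characterizes $\delta$-neighborhoods if, and only if, $\delta$ is not a value of the extreme value index function of the limit. For prescribed norming functions the characterization holds for all $\delta>0$, with an exact constant.

The functional domain of attraction is shown to be strictly larger than the one based on weak convergence, which answers a question of Aulbach, Falk, Hofmann and Zott. More precisely, a rate of convergence enforces weak convergence if, and only if, it is exponential along a subsequence.
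\end{abstract}

\maketitle

\section{Introduction}

Generalized Pareto distributions (GPD) entered extreme value theory as models for exceedances over high thresholds (Pickands \cite{pick75}). They also govern the speed at which maxima converge. Under a von Mises condition, a polynomial rate of convergence is equivalent to the underlying distribution being in a $\delta$-neighborhood of a GPD; see Falk and Marohn \cite{falm93}, Kaufmann \cite{kauf95} and Falk et al.\ \cite[Theorem 2.2.5]{fahure10}. The bivariate and multivariate versions are in Falk and Reiss \cite{falr02} and \cite[Theorem 5.5.5]{fahure10}. Other approaches to rates use regular variation with remainder (Smith \cite{smith82}, Omey and Rachev \cite{omr88,omr91}) or second order conditions (de Haan and Resnick \cite{dehr96}, de Haan and Peng \cite{dehp97}, B\"ucher et al.\ \cite{bvz19}).

For processes in $C[0,1]$, weak convergence of maxima to a max-stable process (MSP) was characterized by de Haan and Lin \cite{dehal01}. Aulbach et al.\ \cite{afh13} replaced weak convergence by convergence of the functional distribution functions $f\mapsto P(\bfX\le f)$. They showed that a process $\bfY\le0$ in a spectral $\delta$-neighborhood of a generalized Pareto process, $0<\delta\le1$, satisfies
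\[
\sup_{f}\abs{P(\bfY\le f/n)^n-P(\bfeta\le f)}=O(n^{-\delta}),
\]
where $\bfeta$ is an MSP with standard negative exponential margins. They obtained the converse under differentiability and a uniform von Mises condition \cite[Proposition 4.8]{afh13}. The same hypotheses appear in the sequel \cite[Proposition 3.7]{afhz15}. That paper also leaves open whether the functional domain of attraction is strictly larger than the one of de Haan and Lin \cite[Section 2]{afhz15}.

Here we treat an arbitrary continuous process, an arbitrary continuous MSP and arbitrary norming functions. Let $\Delta_n$ be the smallest distance between the two functional distribution functions that a choice of norming functions can achieve, and let $\gamma(t)$ be the extreme value index of the limit at $t$. Our main results are the following.
\begin{itemize}
\item For every nonincreasing rate $r\to0$ with $r(y)=O(r(2y))$ we characterize $\Delta_n=O(r(n))$ by two tail conditions, which involve no norming functions (Theorem \ref{thm:rate}). The characterization fails for every other nonincreasing rate.
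\item For $\delta>0$, the rate $\Delta_n=O(n^{-\delta})$ characterizes the $\delta$-neighborhood if, and only if, $\delta\notin\gamma([0,1])$ (Theorem \ref{thm:delta}). This covers every $\delta>0$ for standard margins. For prescribed norming functions there is no exceptional $\delta$, and we obtain the exact constant (Theorem \ref{thm:constant}).
\item For copula processes, functional convergence is automatically uniform (Theorem \ref{thm:uniform}). But no subexponential rate implies weak convergence, whereas an exponential rate does (Theorem \ref{thm:weak}). This settles the problem from \cite{afhz15}, of which we know no earlier solution.
\end{itemize}

Section \ref{sec:distance} splits $\Delta_n$ into a marginal part and a copula part. Section \ref{sec:FDA} contains the characterization of rates and the results on the functional domain of attraction. The $\delta$-neighborhoods are the subject of Section \ref{sec:delta}.

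Processes are printed in bold and deterministic functions are not. Inequalities, maxima and arithmetic operations between functions act pointwise. We write \emph{df} for distribution function and \emph{fidis} for finite dimensional distributions. The letters $c,K$ denote positive constants that may change from line to line. Numbered statements of \cite{afh13,afhz15} refer to the arXiv versions.

\section{Distance to a Max-Stable Process in $C[0,1]$}\label{sec:distance}

\subsection{Max-Stable Processes and the $D$-Norm}

We recall some facts from \cite[Section 2]{afh13}, which rest on Gin\'e et al.\ \cite{ginhv90}. Let $E[0,1]$ be the space of bounded functions on $[0,1]$ with finitely many discontinuities, and let $\barE$ consist of its nonpositive elements. A \emph{standard} MSP $\bfeta$ is an MSP in $C[0,1]$ with $P(\eta_t\le x)=e^x$, $x\le0$. It satisfies $\max_t\eta_t<0$ a.s. It has a \emph{generator}, i.e., a continuous process $\bfZ\ge0$ with $E(Z_t)=1$ and $m:=E(\max_tZ_t)<\infty$, such that
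\begin{equation}\label{eq:df}
P(\bfeta\le f)=\exp(-\norm f_D),\qquad \norm f_D:=E\Big(\sup_t\abs{f(t)}Z_t\Big),\qquad f\in\barE.
\end{equation}
In particular $\norm f_\infty\le\norm f_D\le m\norm f_\infty$.

For $\gamma,x\in\R$ put $\varphi_\gamma(x):=\int_0^xe^{\gamma u}\,du$ and $\Lambda(x):=\exp(-e^{-x})$. We shall often use the identity
\begin{equation}\label{eq:cocycle}
\varphi_\gamma(x+h)=\varphi_\gamma(x)+e^{\gamma x}\varphi_\gamma(h).
\end{equation}
Up to an affine transformation with continuous coefficients, every MSP in $C[0,1]$ with nondegenerate margins has the form
\[
\zeta_t=\varphi_{\gamma(t)}(-\log\abs{\eta_t}),\qquad t\in[0,1],
\]
with a standard MSP $\bfeta$ and a continuous function $\gamma$. We fix such a process $\bfzeta$, put $\Gamma:=\norm\gamma_\infty$, and usually suppress the argument of $\gamma$. The df $G_t$ of $\zeta_t$ satisfies $G_t(\varphi_\gamma(x))=\Lambda(x)$. The maximum of $n$ independent copies of $\bfzeta$ is distributed as $n^\gamma\bfzeta+\varphi_\gamma(\log n)$. The standard case is $\gamma\equiv-1$, where $\bfzeta=1+\bfeta$.

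Throughout, $\bfY$ is an arbitrary process in $C[0,1]$, and $\bfM_n$ is the maximum of $n$ independent copies of $\bfY$. The df $F_t$ of $Y_t$ need not be continuous. We write its quantile function as
\[
v_t(x):=\inf\set{y:\,F_t(y)\ge\Lambda(x)},\qquad x\in\R.
\]
Then the $\Lambda(h)$-quantile of $M_{n,t}$ is $v_t(\log n+h)$. A \emph{norming} is a pair $(a,b)$ of continuous functions with $a>0$. Put
\[
\Delta_n(a,b):=\sup_{f\in E[0,1]}\abs{P\Big(\frac{\bfM_n-b}{a}\le f\Big)-P(\bfzeta\le f)},\qquad \Delta_n:=\inf_{(a,b)}\Delta_n(a,b).
\]

Note that $\Delta_n(a,b)$ is the supremum, over finite sets $T\subset[0,1]$, of the uniform distances between the df of the restrictions to $T$. Indeed, let finite sets $T_k$ increase to a dense set containing the discontinuities of $f$. For a continuous process $\bfX$, the events $\set{\bfX\le f\text{ on }T_k}$ decrease to $\set{\bfX\le f}$, and $\norm{f1_{T_k}}_D\uparrow\norm f_D$. Conversely, the fidis are recovered by letting the values of $f$ outside $T$ tend to infinity. It therefore suffices to work with the set $\cF$ of those $f\in\barE$ whose support $T_f:=\set{f<0}$ is finite. For $t\in T_f$ we put $x_f(t):=-\log\abs{f(t)}$.

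\subsection{Tail Functionals}

\begin{definition}
A \emph{tail functional} is a map $H:\cF\to[0,1]$ such that $H(0)=1$ and $H(\lambda f)$ is nonincreasing in $\lambda>0$. For $n\in\N$ and $s>0$ we put
\[
\kappa_n(H):=\sup_{f\in\cF}\abs{H(f)^n-e^{-n\norm f_D}},\qquad
R_H(s):=\sup_{f\in\cF,\ \norm f_D=s}\abs{\frac{-\log H(f)}{s}-1}.
\]
\end{definition}

Two tail functionals are attached to $\bfY$. The first one is
\[
H_{\bfY}(f):=P\big(Y_t\le v_t(x_f(t)),\ t\in T_f\big),
\]
for which we simply write $\kappa_n$ and $R$. If the $F_t$ are continuous, then $H_{\bfY}(f)=P(\bfU\le e^f)$, where $\bfU:=(F_t(Y_t))_{t\in[0,1]}$ is the copula process. The second one depends on a norming $(a,b)$:
\[
H_{a,b}(f):=P\big(Y_t\le b(t)+a(t)\varphi_\gamma(x_f(t)),\ t\in T_f\big).
\]
We write $R_{a,b}$ for $R_{H_{a,b}}$, and $\Delta_n^{a,b}:=\Delta_n\big(an^\gamma,\,b+a\varphi_\gamma(\log n)\big)$.

\begin{lemma}\label{lem:canonical}
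We have $\Delta_n^{a,b}=\kappa_n(H_{a,b})$.
\end{lemma}

\begin{proof}
Let $\bfX$ be the maximum normed as in $\Delta_n^{a,b}$, and let $\kappa:=\kappa_n(H_{a,b})$. By \eqref{eq:cocycle}, the probability of $\set{X_t\le\varphi_\gamma(x_f(t)),\,t\in T_f}$ is $H_{a,b}(f/n)^n$. The corresponding probability for $\bfzeta$ is $\exp(-\norm f_D)$. Thus $\kappa$ is the distance between the fidis, taken over thresholds $y_t$ with $0<G_t(y_t)<1$. It remains to bound the difference by $\kappa$ for other thresholds.

If $G_t(y_t)=0$ for some $t$, then $P(X_t\le y_t)\le\inf_x\Lambda(x)+\kappa=\kappa$, as required. Otherwise consider the coordinates with $G_t(y_t)=1$. Deleting them gives an upper bound for the df of $\bfX$ and does not change that of $\bfzeta$. Replacing their thresholds by $\varphi_\gamma(x)$ gives a lower bound, and does not change the df of $\bfzeta$ in the limit $x\to\infty$.
\end{proof}

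\begin{definition}
A nonincreasing function $r:[1,\infty)\to(0,\infty)$ with $r(y)\to0$ as $y\to\infty$ is an \emph{admissible rate} if $\sup_y r(y)/r(2y)<\infty$.
\end{definition}

Examples are $y^{-\delta}$ for all $\delta>0$, and $1/\log(ey)$. For an admissible rate there is $q>0$ with
\begin{equation}\label{eq:doubling}
r(y/\lambda)\le K\lambda^qr(y),\quad 1\le\lambda\le y,\qquad\text{and hence}\qquad r(y)\ge cy^{-q}.
\end{equation}
Every function $\eps(y)\ge0$ that tends to zero is eventually dominated by an admissible rate, namely by $1/y+\sup_{z\ge y_0}\eps(z)\min(1,z/y)$ with $y_0$ large. So an equivalence of two $O(r)$-statements for all admissible $r$ entails the equivalence of the corresponding $o(1)$-statements.

The next lemma trades the sample size against the size of $f$. A related rescaling is used in \cite[Section 2.1]{bvz19} under a second order condition.

\begin{lemma}\label{lem:tail}
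Let $H$ be a tail functional.
\begin{itemize}
\item[(i)] $\min(1,R_H(1/y))\le2e^2\kappa_{\lceil y\rceil}(H)$ for $y\ge1$.
\item[(ii)] For admissible $r$, $\kappa_n(H)=O(r(n))$ if, and only if, $R_H(1/y)=O(r(y))$.
\item[(iii)] For every $\delta>0$ we have, in $[0,\infty]$,
\[
\limsup_{n\to\infty}n^\delta\kappa_n(H)=\Big(\frac{1+\delta}e\Big)^{1+\delta}\limsup_{s\downarrow0}s^{-\delta}R_H(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\norm f_D=s$, then $\abs{H(f)^ne^{ns}-1}\le\kappa_n(H)e^{ns}$. Consequently
\begin{equation}\label{eq:inverse}
ns\,R_H(s)\le-\log\big(1-\kappa_n(H)e^{ns}\big)\qquad\text{if }\kappa_n(H)e^{ns}<1.
\end{equation}
Next suppose that $R_H\le\eps<1$ on $(0,s_0]$, where $s_0\le1$. Then
\begin{equation}\label{eq:direct}
\kappa_n(H)\le\max\Big(\sup_{0<s\le s_0}ns\,R_H(s)\,e^{-(1-\eps)ns},\ e^{-(1-\eps)ns_0}\Big).
\end{equation}
The first term covers $\norm f_D\le s_0$ by the mean value theorem. The second one covers $\norm f_D>s_0$, because then $H(f)\le H(s_0f/\norm f_D)\le e^{-(1-\eps)s_0}$.

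For (i), use \eqref{eq:inverse} with $s=1/y$ and $n=\lceil y\rceil$, so that $1\le ns\le2$. This also gives one half of (ii). The other half follows from \eqref{eq:direct} and \eqref{eq:doubling}, since $r(1/s)\le K\max(1,(ns)^q)\,r(n)$.

In (iii), the inequality ``$\le$'' follows from \eqref{eq:direct} and
\[
\sup_{z>0}z^{1+\delta}e^{-(1-\eps)z}=\Big(\frac{1+\delta}{(1-\eps)e}\Big)^{1+\delta}
\]
by letting $\eps\downarrow0$. For ``$\ge$'' we may assume that the left-hand side is finite. Take $n=\lceil(1+\delta)/s\rceil$ in \eqref{eq:inverse}. As $s\downarrow0$ we have $ns\to1+\delta$ and, thus,
\[
s^{-\delta}R_H(s)\le(1+o(1))\,\frac{e^{1+\delta}}{(1+\delta)^{1+\delta}}\,n^\delta\kappa_n(H).\qedhere
\]
\end{proof}

\subsection{Decomposition into Margins and Copula}

For numbers $\alpha>0$ and $\beta\in\R$ put
\[
d_{n,t}(\alpha,\beta):=\sup_{y\in\R}\abs{F_t(\alpha y+\beta)^n-G_t(y)},\qquad \mu_n:=\sup_t\inf_{\alpha,\beta}d_{n,t}(\alpha,\beta).
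\]
In $\mu_n$ the norming constants are chosen separately for each $t$. The next lemma shows that nothing is lost by requiring them to be continuous in $t$. Its proof uses the partition of unity argument familiar from Michael \cite{mich56}.

\begin{lemma}\label{lem:selection}
We have
\begin{equation}\label{eq:quantile}
d_{n,t}(\alpha,\beta)=\sup_{h\in\R}\abs{G_t\Big(\frac{v_t(\log n+h)-\beta}\alpha\Big)-\Lambda(h)}.
\end{equation}
Moreover, for each $\eps>\mu_n$ there is a norming $(a,b)$ with $d_{n,t}(a(t),b(t))\le\eps$ for all $t$.
\end{lemma}

\begin{proof}
Let $F$ be a df with quantile function $Q$, let $G$ be a continuous df, and put $d':=\sup_{0<u<1}\abs{G(Q(u))-u}$. From $F(Q(u)-)\le u\le F(Q(u))$ we get $d'\le\norm{F-G}_\infty$. If $u\le F(y)$, then $Q(u)\le y$ and $G(y)\ge u-d'$. If $u>F(y)$, then $Q(u)>y$ and $G(y)\le u+d'$. Hence $d'=\norm{F-G}_\infty$, which is \eqref{eq:quantile}.

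By \eqref{eq:quantile}, the condition $d_{n,t}(\alpha,\beta)\le\eps$ says that $v_t(\log n+h)-\beta\in\alpha I_h$ for all $h$, with certain intervals $I_h$. It therefore defines a convex set of pairs $(\alpha,\beta)$.

For fixed $(\alpha,\beta)$, the map $t\mapsto d_{n,t}(\alpha,\beta)$ is upper semicontinuous. To see this, let $t_k\to t$. Path continuity yields $F_{t_k}\to F_t$ weakly and $G_{t_k}\to G_t$ uniformly. Choose finitely many continuity points of $F_t(\alpha\cdot+\beta)$ that cut $\R$ into intervals of $G_t$-mass at most $\eps'$. Monotonicity then gives $\limsup_kd_{n,t_k}(\alpha,\beta)\le d_{n,t}(\alpha,\beta)+\eps'$.

We can thus cover $[0,1]$ by finitely many open sets $O_j$ such that $d_{n,t}(\alpha_j,\beta_j)<\eps$ on $O_j$ for suitable constants $\alpha_j,\beta_j$. Take a continuous partition of unity $(\pi_j)$ subordinate to this cover. By convexity, $a:=\sum_j\pi_j\alpha_j$ and $b:=\sum_j\pi_j\beta_j$ have the required property.
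\end{proof}

\begin{proposition}\label{prop:sklar}
For every $n\in\N$,
\[
\max\Big(\mu_n,\frac{\kappa_n}{m+1}\Big)\le\Delta_n\le\kappa_n+m\mu_n.
\]
\end{proposition}

\begin{proof}
Fix a finite set $T$. For $u\in(0,1]^T$ let $C_D(u):=\exp(-\norm{\log u}_D)$ be the copula of $(\zeta_t)_{t\in T}$, where $\log u$ is extended by zero outside $T$. Note that $C_D(u)\le\min_tu_t$. On the segment from $u$ to $u'$, the derivative of $C_D$ at a point $z$ is a.e.\ bounded by $C_D(z)\,m\max_t\abs{u_t-u_t'}/\min_tz_t$. Hence
\begin{equation}\label{eq:lipschitz}
\abs{C_D(u)-C_D(u')}\le m\max_t\abs{u_t-u_t'},
\end{equation}
and this extends to $[0,1]^T$ by continuity.

Let $Q_t$ be the quantile function of $M_{n,t}$, with $Q_t(1):=\infty$, and put
\[
C_n(u):=P(M_{n,t}\le Q_t(u_t),\,t\in T)=H_{\bfY}(n^{-1}\log u)^n.
\]
Then $\kappa_n$ is the supremum of $\abs{C_n(u)-C_D(u)}$ over all $T$ and $u$. Given a norming $(a,b)$, put $\mu:=\sup_td_{n,t}(a(t),b(t))$. Clearly $\mu_n\le\mu\le\Delta_n(a,b)$.

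For $y\in\R^T$ let $u_t:=F_t(a(t)y_t+b(t))^n$ and $u_t':=G_t(y_t)$, so that $\abs{u_t-u_t'}\le\mu$. If all $u_t$ are positive, the events $\set{M_{n,t}\le a(t)y_t+b(t)}$ and $\set{M_{n,t}\le Q_t(u_t)}$ coincide a.s. The two df to be compared at $y$ are then $C_n(u)$ and $C_D(u')$, and they differ by at most $\kappa_n+m\mu$. If some $u_t$ vanishes, they differ by at most $\mu$. So $\Delta_n(a,b)\le\kappa_n+m\mu$, and Lemma \ref{lem:selection} yields the upper bound.

Conversely, for $u\in(0,1)^T$ put $y_t:=(Q_t(u_t)-b(t))/a(t)$. By \eqref{eq:quantile} we have $\abs{G_t(y_t)-u_t}\le\mu$. Thus \eqref{eq:lipschitz} gives $\abs{C_n(u)-C_D(u)}\le\Delta_n(a,b)+m\mu\le(m+1)\Delta_n(a,b)$. Coordinates with $u_t=1$ can be deleted, so the lower bound follows.
\end{proof}

\section{Functional Domain of Attraction}\label{sec:FDA}

\subsection{Rates of Convergence to an Arbitrary MSP}

We measure the regularity of the margins by a ratio of quantile differences, of the kind used by Pickands \cite{pick75}:
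\[
\omega(x):=\sup_{t\in[0,1]}\ \sup_{0\le h\le2}\abs{\frac{v_t(x+h)-v_t(x)}{v_t(x+1)-v_t(x)}-\frac{\varphi_{\gamma(t)}(h)}{\varphi_{\gamma(t)}(1)}}.
\]
We put $\omega(x):=\infty$ if a denominator vanishes. The next two lemmas belong to the circle of ideas of regular variation with remainder \cite{smith82,omr88}. We need them uniformly in $t$, although $\gamma(t)$ may change its sign.

\begin{lemma}\label{lem:inverse}
For each $L>0$ there are constants $c,K$, depending only on $L$ and $\Gamma$, with the following properties. If $d_{n,t}(\alpha,\beta)\le c$, then
\begin{equation}\label{eq:local}
\abs{\frac{v_t(\log n+h)-\beta}\alpha-\varphi_\gamma(h)}\le Kd_{n,t}(\alpha,\beta),\qquad\abs h\le L.
\end{equation}
Moreover, $\min(1,\omega(x))\le K\mu_n$ whenever $\abs{x-\log n}\le L$.
\end{lemma}

\begin{proof}
The quantile function $\varphi_\gamma\circ\Lambda^{-1}$ of $G_t$ is Lipschitz continuous on the interval $[\Lambda(-L-1),\Lambda(L+1)]$, uniformly in $\abs\gamma\le\Gamma$. So \eqref{eq:local} follows from \eqref{eq:quantile}. For the second assertion we may assume that $\mu_n$ is small. Insert \eqref{eq:local}, with $L+2$ in place of $L$ and nearly optimal $\alpha,\beta$, into the definition of $\omega$, and use \eqref{eq:cocycle}.
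\end{proof}

\begin{lemma}\label{lem:direct}
If $r$ is admissible and $\omega(\log y)=O(r(y))$, then $\mu_n=O(r(n))$.
\end{lemma}

\begin{proof}
Fix $t$ and let $n$ be large. No constant in this proof depends on $t$ or $n$. Put
\[
\rho:=r(n),\qquad N:=\lceil\log(1/\rho)\rceil,\qquad L:=\lceil\log N\rceil,\qquad v(h):=v_t(\log n+h).
\]
Then $\Lambda(-L)\le\rho$ and $1-\Lambda(N)\le\rho$. By \eqref{eq:doubling} we have $N=O(\log n)$, so $\log n-L\to\infty$. For integers $-L\le k\le N$ we therefore have $\omega(\log n+k)=O(\rho_k)$, where $\rho_k:=\rho\max(1,e^{-qk})$. With $\alpha_k:=(v(k+1)-v(k))/\varphi_\gamma(1)>0$ this reads
\begin{equation}\label{eq:window}
v(k+h)-v(k)=\alpha_k\big(\varphi_\gamma(h)+O(\rho_k)\big),\qquad0\le h\le2.
\end{equation}
Subtracting the case $h=1$ from the case $h=2$ gives $\alpha_{k+1}=e^\gamma\alpha_k(1+O(\rho_k))$. Since $\sum_k\rho_k=O(\rho N^{q+1})\to0$, we conclude that
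\[
\alpha_k=\alpha_0e^{\gamma k}\big(1+O((\abs k+1)\rho_k)\big).
\]
By \eqref{eq:window} and \eqref{eq:cocycle}, the function $g(h):=v(h)/\alpha_0-\varphi_\gamma(h)$ thus satisfies
\begin{equation}\label{eq:increments}
g(k+h)-g(k)=O\big((\abs k+1)\rho_ke^{\gamma k}\big),\qquad0\le h\le1.
\end{equation}

Choose $\beta:=\alpha_0g(0)$ if $\gamma\ge-1/2$, and $\beta:=\alpha_0g(N)$ if $\gamma<-1/2$. Define $\eps(h)$ by
\[
w(h):=\frac{v(h)-\beta}{\alpha_0}=\varphi_\gamma(h)+e^{\gamma h}\eps(h).
\]
Let $0\le h\le N$. If $\gamma\ge-1/2$, we sum \eqref{eq:increments} from $0$ to $h$ and obtain
\[
\abs{\eps(h)}\le K\rho\sum_{0\le k\le h}(k+1)e^{(h-k)/2}=O(\rho e^{h/2}).
\]
If $\gamma<-1/2$, we sum from $h$ to $N$ and obtain
\[
\abs{\eps(h)}\le K\rho\sum_{k\ge\lfloor h\rfloor}(k+1)e^{\gamma(k-h)}=O(\rho(h+1))=O(\rho e^{h/2}).
\]
In both cases $\eps(0)=O(\rho)$. Summing \eqref{eq:increments} from $h$ to $0$ now gives $\eps(h)=O(\rho e^{B\abs h})$ for $-L\le h\le0$, with $B:=q+2\Gamma+1$.

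In particular, $\eps(h)=O(\rho^{1/2}+\rho N^B)\to0$ uniformly on $[-L,N]$. By \eqref{eq:cocycle} we can thus write $w(h)=\varphi_\gamma(h+u)$ with $\abs u\le2\abs{\eps(h)}\le1$. It follows that
\[
\abs{G_t(w(h))-\Lambda(h)}\le2\abs{\eps(h)}\sup_{\abs u\le1}\Lambda'(h+u)=O(\rho),\qquad-L\le h\le N,
\]
because $\Lambda'(h)\le e^{-h}$ and $\Lambda'$ decays faster than any exponential at $-\infty$. By monotonicity and the choice of $L$ and $N$, the bound $O(\rho)$ extends to all $h\in\R$. Now \eqref{eq:quantile} yields $d_{n,t}(\alpha_0,\beta)=O(\rho)$.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $\bfY$ be any process in $C[0,1]$.
\begin{itemize}
\item[(i)] There is a constant $K$, depending only on $m$ and $\Gamma$, such that
\[
\min\big(1,\ \omega(\log y)+R(1/y)\big)\le K\Delta_{\lceil y\rceil},\qquad y\ge1.
\]
\item[(ii)] For every admissible rate $r$,
\[
\Delta_n=O(r(n))\iff\omega(\log y)+R(1/y)=O(r(y))\quad\text{as }y\to\infty.
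\]
\item[(iii)] $\Delta_n\to0$ if, and only if, $\omega(\log y)+R(1/y)\to0$.
\end{itemize}
In particular, if $\omega(\log y)+R(1/y)$ is of the exact order of an admissible rate, then so is $\Delta_n$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:tail}(i), Lemma \ref{lem:inverse} and the lower bound in Proposition \ref{prop:sklar}. It implies ``$\Rightarrow$'' in (ii). The reverse implication follows from Lemma \ref{lem:tail}(ii), Lemma \ref{lem:direct} and the upper bound in Proposition \ref{prop:sklar}. Part (iii) follows from (ii) by the observation after \eqref{eq:doubling}.
\end{proof}

\begin{remark}
Part (ii) fails for every nonincreasing rate $r\to0$ that is not admissible. For such an $r$ there are $x_k>0$ with $x_{k+1}\ge x_k+5$, $\rho_k:=r(e^{x_k})\le1/2$ and $r(e^{x_k+1})=o(\rho_k)$. Let $\tau_0(x):=\max(0,\min(x+1,-x))$ and
\[
\tau(x):=x+\sum_k\rho_k\tau_0(x-x_k),\qquad Y_t:=\varphi_\gamma\big(\tau(-\log\abs{\eta_t})\big).
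\]
Then $v_t=\varphi_\gamma\circ\tau$ and $R\equiv0$. The function $\omega$ is $O(\rho_k)$ on $[x_k-3,x_k]$ and vanishes outside these intervals, so $\omega(\log y)=O(r(y))$. But $\omega(x_k-1)\ge c\rho_k$, as is seen by taking $h=1/2$. For $n=\lceil e^{x_k+1}\rceil$, Lemma \ref{lem:inverse} gives $\Delta_n\ge\mu_n\ge c\rho_k$, whereas $r(n)=o(\rho_k)$.
\end{remark}

\subsection{Uniform Convergence for Copula Processes}

Suppose in this subsection that the $F_t$ are continuous. Let $\bfU^{(1)},\bfU^{(2)},\dots$ be independent copies of the copula process $\bfU$, and put $\bfX_n:=n(\max_{i\le n}\bfU^{(i)}-1)$. As in \cite{afh13,afhz15}, we write $\bfU\in\mathcal D(\bfeta)$ if
\begin{equation}\label{eq:fda}
P(\bfX_n\le f)\to_{n\to\infty}G(f):=\exp(-\norm f_D)\qquad\text{for each }f\in\barE.
\end{equation}
Condition (iii) below is given as a sufficient condition in \cite[Remark 3.7]{afh13}. It turns out to be necessary as well.

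\begin{theorem}\label{thm:uniform}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\bfU\in\mathcal D(\bfeta)$.
\item[(ii)] The convergence in \eqref{eq:fda} is uniform in $f\in\barE$.
\item[(iii)] $P(\bfU-1\le g)=1-\norm g_D+o(\norm g_\infty)$ as $\norm g_\infty\to0$, uniformly in $g\in\barE$.
\item[(iv)] $R(s)\to0$ as $s\downarrow0$.
\end{itemize}
Consequently, $\Delta_n\to0$ if, and only if, $\bfU\in\mathcal D(\bfeta)$ and $\omega(x)\to0$ as $x\to\infty$.
\end{theorem}

\begin{proof}
For the tail functional $H(f):=P(\bfU-1\le f)$, assertion (ii) means $\kappa_n(H)\to0$ and (iii) means $R_H(s)\to0$. These are equivalent by Lemma \ref{lem:tail}(ii). As $H_{\bfY}(f)=H(e^f-1)$ and $\norm{e^f-1-f}_\infty\le\norm f_\infty^2$, (iii) is also equivalent to (iv). It remains to prove that (i) implies (ii).

Put $\theta_k:=E(\sup_{\abs{s-t}\le1/k}\abs{Z_s-Z_t})$, which tends to zero by dominated convergence. Fix $k$ and a multiple $N$ of $k$. Cut $[0,1]$ into closed intervals $I_1,\dots,I_k$ of length $1/k$, and also into closed intervals $J_1,\dots,J_N$ of length $1/N$. By (i), the df of the vector $(\max_{J_l}\bfX_n)_{l\le N}$ converges pointwise to that of $(\max_{J_l}\bfeta)_{l\le N}$. The limit is continuous, so by P\'olya's theorem the uniform distance $\eps_n$ between these two df tends to zero.

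Let $f\in\cF$. Choose $t_j\in I_j$ such that $x_j:=f(t_j)$ is the minimum of $f$ on $I_j$. Choose one of the short intervals, say $J(j)$, with $t_j\in J(j)\subset I_j$. Put
\[
f_1:=\min_jx_j1_{I_j},\qquad f_2:=\min_jx_j1_{J(j)},\qquad f_3:=\min_jx_j1_{\set{t_j}}.
\]
Both $f$ and $f_2$ lie between $f_1$ and $f_3$. From $\norm f_\infty\le\norm{f_3}_D$ and $\norm{f_1}_D\le\norm{f_3}_D+\theta_k\norm f_\infty$ we get
\[
G(f_3)-G(f_1)\le\theta_k\norm f_\infty e^{-\norm f_\infty}\le\theta_k.
\]
On the one hand, this gives
\[
P(\bfX_n\le f)\ge P(\bfX_n\le f_1)\ge G(f)-\theta_k-\eps_n.
\]
On the other hand, $P(X_{n,t}\le x)\le e^x$ for $x\le0$ and all $t$. Hence
\begin{align*}
P(\bfX_n\le f_3)-P(\bfX_n\le f_2)&\le\sum_{j=1}^k\Big(P(X_{n,t_j}\le x_j)-P\big(\max_{J(j)}\bfX_n\le x_j\big)\Big)\\
&\le\sum_{j=1}^k\big(e^{x_j}-e^{x_j(1+\theta_N)}+\eps_n\big)\le k(\theta_N+\eps_n).
\end{align*}
Since $P(\bfX_n\le f_2)\le G(f)+\theta_k+\eps_n$, we arrive at
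\[
\sup_{f\in\cF}\abs{P(\bfX_n\le f)-G(f)}\le\theta_k+k\theta_N+(k+1)\eps_n.
\]
Now let $n$, then $N$ and finally $k$ tend to infinity. The last assertion of the theorem follows from Theorem \ref{thm:rate}(iii).
\end{proof}

\subsection{Comparison with Weak Convergence}

Weak convergence of the normed maxima in $C[0,1]$ implies convergence of their functional df \cite[Proposition 3.2]{afh13}. Example 3.3 in \cite{afh13} uses narrow downward spikes to refute the converse for general sequences of processes, but that sequence is not given as one of normed iid maxima. We build such spikes into a single process by letting their width depend on how extreme the path is. Part (i) below is related to the theorem of Rootz\'en \cite{root84} that univariate maxima converge faster than exponentially only for extreme value distributions.

\begin{theorem}\label{thm:weak}
Let $\bfzeta$ be any MSP as above.
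\begin{itemize}
\item[(i)] If $\liminf_n\Delta_n^{1/n}<1$, then the suitably normed maxima $\bfM_n$ converge to $\bfzeta$ in total variation and, hence, weakly in $C[0,1]$.
\item[(ii)] Let $r_n>0$ satisfy $\liminf_nr_n^{1/n}\ge1$. Then there is a process $\bfY$ in $C[0,1]$ with continuous marginal df such that
\[
\Delta_n\le\Delta_n^{1,0}\le\min(r_n,1/n),\qquad n\in\N,
\]
but $(\bfM_n-b_n)/a_n$ does not converge weakly to $\bfzeta$ in $C[0,1]$ for any sequence of normings $(a_n,b_n)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) There are $\theta\in(0,1)$ and infinitely many $n$ with normings such that $\Delta_n(a_n,b_n)\le\theta^n$. At first we consider only these $n$. Put $\alpha_n:=a_nn^{-\gamma}$ and $\beta_n:=b_n-\alpha_n\varphi_\gamma(\log n)$. The maximum of $n$ independent copies of $\alpha_n\bfzeta+\beta_n$ is distributed as $a_n\bfzeta+b_n$. Let $p$ and $p_n$ be the values of a finite dimensional df of $\bfY$ and of $\alpha_n\bfzeta+\beta_n$ at the same point. Then $\abs{p^n-p_n^n}\le\theta^n$, and the mean value theorem yields
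\begin{equation}\label{eq:rigid}
\abs{\max(p,\theta)-\max(p_n,\theta)}\le1/n.
\end{equation}

Fix $x_0$ with $\exp(-me^{-x_0})>\theta$. As in the proof of Lemma \ref{lem:inverse}, the one-dimensional case of \eqref{eq:rigid} gives
\[
v_t(x)=\beta_n(t)+\alpha_n(t)\big(\varphi_\gamma(x)+O(1/n)\big),\qquad x\in\set{x_0,x_0+1},
\]
uniformly in $t$. The quantiles on the left are bounded in $t$, because $\norm\bfY_\infty<\infty$ a.s. Solving these two equations shows that $(\alpha_n,\beta_n)$ converges uniformly to a norming $(a,b)$. By \eqref{eq:rigid}, the finite dimensional df of $\bfY$ and $a\bfzeta+b$ agree wherever the latter exceed $\theta$.

The function $g:=b+a\varphi_\gamma(x_0)$ satisfies $P(a\bfzeta+b\le g)=\exp(-me^{-x_0})>\theta$. So $\max(\bfY,g)$ and $\max(a\bfzeta+b,g)$ have the same fidis and, hence, the same distribution. Now let $n\in\N$ be arbitrary, and let $\bfM_n'$ be the maximum of $n$ independent copies of $a\bfzeta+b$. Then $\max(\bfM_n,g)$ and $\max(\bfM_n',g)$ have the same distribution, and
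\[
P(\bfM_n'>g)=P\big(\norm\bfeta_\infty<ne^{-x_0}\big)\to_{n\to\infty}1.
\]
Thus the total variation distance between $\bfM_n$ and $\bfM_n'$ tends to zero. As $\bfM_n'$ is distributed as $\bfzeta$ after norming, (i) follows.

(ii) Replacing $r_n$ by $\min(r_n,1/n)$, we may assume $r_n\le1/n$. For $s>0$ put
\[
p(s):=\frac{1+e^{-s}}2,\qquad w(s):=\min\Big(\frac14,\ \inf_{n\in\N}\frac{r_n}{2n\,p(s)^{n-1}}\Big).
\]
The function $w$ is nondecreasing. It is positive, because $p(s)<1\le\liminf_nr_n^{1/n}$. Let $\sigma:=\min_t\abs{\eta_t}>0$, and let $V$ be uniformly distributed on $[0,1]$ and independent of $\bfeta$. Define
\[
\tilde\eta_t:=\eta_t\Big(1+\max\Big(0,\,1-\frac{\abs{t-V}}{w(\sigma)}\Big)\Big),\qquad Y_t:=\varphi_\gamma(-\log\abs{\tilde\eta_t}).
\]
Then $2\bfeta\le\tilde\bfeta\le\bfeta$ and $\tilde\eta_V=2\eta_V$. The margins have no atoms. Indeed, $\tilde\eta_t=\eta_t$ if $\abs{t-V}\ge w(\sigma)$, and on the complementary event the conditional distribution of $\tilde\eta_t$ given $\bfeta$ is atomless.

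Let $f\in\cF$ and $s:=\norm f_D>0$. Suppose that $\bfeta\le f$ fails, and let $\tau$ be the first point of $T_f$ with $\eta_\tau>f(\tau)$. Then $\sigma<\norm f_\infty\le s$. For $\tilde\bfeta\le f$ to hold we need $\abs{\tau-V}<w(\sigma)\le w(s)$. Given $\bfeta$, this has probability at most $2w(s)$. Since $H_{1,0}(f)=P(\tilde\bfeta\le f)$, we obtain
\begin{equation}\label{eq:spike}
0\le H_{1,0}(f)-e^{-s}\le2w(s)(1-e^{-s}).
\end{equation}
In particular $H_{1,0}(f)\le p(s)$, and so
\[
0\le H_{1,0}(f)^n-e^{-ns}\le2n\,p(s)^{n-1}w(s)\le r_n.
\]
Lemma \ref{lem:canonical} gives $\Delta_n^{1,0}\le r_n$.

Assume now that $(\bfM_n-b_n)/a_n\to\bfzeta$ weakly in $C[0,1]$. Then the value of the normed maximum at $t_n$ converges in distribution to $\zeta_t$ whenever $t_n\to t$. Hence $\sup_td_{n,t}(a_n(t),b_n(t))\to0$. Apply \eqref{eq:local} with $h=0,1$ to this norming and to $(n^\gamma,\varphi_\gamma(\log n))$. It follows that $a_nn^{-\gamma}\to1$ and $(b_n-\varphi_\gamma(\log n))n^{-\gamma}\to0$ uniformly. We may therefore use the second norming.

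Take independent copies $(\bfeta^{(i)},V_i)$ of $(\bfeta,V)$, and put
\[
\tilde\bfzeta_n:=\varphi_\gamma\Big(-\log\Big|n\max_{i\le n}\tilde\bfeta^{(i)}\Big|\Big),\qquad
\bfzeta_n:=\varphi_\gamma\Big(-\log\Big|n\max_{i\le n}\bfeta^{(i)}\Big|\Big).
\]
Here $\tilde\bfzeta_n$ is the normed maximum, $\bfzeta_n$ is distributed as $\bfzeta$, and $\tilde\bfzeta_n\le\bfzeta_n$. The pairs $(\tilde\bfzeta_n,\bfzeta_n)$ are tight. Each limit point has two ordered components with the same distribution, which thus coincide a.s. Consequently
\begin{equation}\label{eq:merge}
\Vert\bfzeta_n-\tilde\bfzeta_n\Vert_\infty\to0\quad\text{in probability}.
\end{equation}

Consider the events
\[
A_i:=\set{1\le n\big|\eta^{(i)}_{V_i}\big|\le2,\ \ n\big|\eta^{(j)}_{V_i}\big|\ge4\text{ for all }j\le n,\ j\ne i},\qquad i\le n.
\]
On $A_i$ we have, with $z:=n|\eta^{(i)}_{V_i}|\in[1,2]$,
\[
\zeta_{n,V_i}-\tilde\zeta_{n,V_i}=\varphi_{\gamma(V_i)}(-\log z)-\varphi_{\gamma(V_i)}(-\log(2z))\ge4^{-\Gamma}\log2.
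\]
Moreover, $P(A_i)=(e^{-1/n}-e^{-2/n})e^{-4(n-1)/n}$, and $P(A_i\cap A_j)\le4/n^2$ for $i\ne j$. The sum $S:=\sum_i1_{A_i}$ thus satisfies $E(S)\to e^{-4}$ and $E(S^2)\le E(S)+4$. By the Cauchy--Schwarz inequality, $\liminf_nP(S\ge1)\ge e^{-8}/5$. This contradicts \eqref{eq:merge}.
\end{proof}

\begin{remark}
The process in (ii) lies in the functional domain of attraction of $\bfzeta$, so this domain is strictly larger than the one based on weak convergence. The same is true among copula processes. The copula process $\bfU$ of $\bfY$ is in $\mathcal D(\bfeta)$ by Theorem \ref{thm:uniform}. Since $w(s)\to0$ as $s\downarrow0$, inequality \eqref{eq:spike} shows that $n(P(\tilde\eta_t\le y/n)-1)\to y$, uniformly in $t$ and in bounded $y\le0$. Hence $n(\max_{i\le n}\bfU^{(i)}-1)-n\max_{i\le n}\tilde\bfeta^{(i)}$ tends to zero uniformly, in probability. By the case $\gamma\equiv-1$ of the preceding proof, neither term converges weakly to $\bfeta$.
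\end{remark}

\section{$\delta$-Neighborhoods and Polynomial Rates}\label{sec:delta}

\subsection{Prescribed Norming Functions}

\begin{definition}
Let $\delta>0$. The process $\bfY$ is in the \emph{$\delta$-neighborhood} of $\bfzeta$ if there is a norming $(a,b)$ such that $R_{a,b}(s)=O(s^\delta)$ as $s\downarrow0$.
\end{definition}

For $\delta\le1$ this condition is equivalent to
\[
1-H_{a,b}(f)=\norm f_D\big(1+O(\norm f_\infty^\delta)\big),
\]
uniformly in $f$, because $-\log H=(1-H)+O((1-H)^2)$. If $\gamma\equiv-1$, $\bfY\le0$ and $(a,b)=(1,-1)$, then
\[
H_{a,b}(f)=P(\bfY\le f),\qquad\Delta_n^{a,b}=\sup_{f\in\barE}\abs{P(\bfY\le f/n)^n-P(\bfeta\le f)}.
\]
In this case we recover the spectral $\delta$-neighborhood of a standard generalized Pareto process from \cite{afh13,afhz15}, i.e., of a process whose df equals $1-\norm f_D$ for small $f$. For $\delta>1$ the center of the neighborhood has to be the MSP itself, since a generalized Pareto process has $R_{a,b}(s)\sim s/2$.

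The next result is therefore Proposition 4.8 of \cite{afh13} without differentiability and without the von Mises condition, for all margins and all $\delta$, and with the exact constant.

\begin{theorem}\label{thm:constant}
For every process $\bfY$ in $C[0,1]$, every norming $(a,b)$ and every $\delta>0$,
\[
\limsup_{n\to\infty}n^\delta\Delta_n^{a,b}=\Big(\frac{1+\delta}e\Big)^{1+\delta}\limsup_{s\downarrow0}s^{-\delta}R_{a,b}(s).
\]
In particular, $\Delta_n^{a,b}=O(n^{-\delta})$ if, and only if, $R_{a,b}(s)=O(s^\delta)$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:canonical} and Lemma \ref{lem:tail}(iii).
\end{proof}

For a generalized Pareto process and $\delta=1$ the right-hand side equals $2e^{-2}$, the constant found by Hall and Wellner \cite{halw79} for exponential samples.

\subsection{Arbitrary Norming Functions}

If the norming functions may be chosen freely for each $n$, the answer depends on $\gamma$. The exceptional case below corresponds to the logarithmic term that occurs in second order regular variation when the first and second order indices add up to zero (de Haan and Stadtm\"uller \cite{dehs96}). In function space the loss can be larger than logarithmic.

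\begin{theorem}\label{thm:delta}
Let $\delta>0$.
\begin{itemize}
\item[(i)] If $\delta\notin\gamma([0,1])$, then $\Delta_n=O(n^{-\delta})$ if, and only if, $\bfY$ is in the $\delta$-neighborhood of $\bfzeta$.
\item[(ii)] For any $\gamma$, membership in the $\delta$-neighborhood implies $\Delta_n=O(n^{-\delta})$, and this rate implies membership in the $\delta'$-neighborhood for each $\delta'\in(0,\delta)$.
\item[(iii)] If $\delta\in\gamma([0,1])$, there is a process $\bfY$ with $\Delta_n=O(n^{-\delta})$ that is not in the $\delta$-neighborhood of $\bfzeta$. If in addition $\min_t\gamma(t)<\delta$, then for this process no single norming satisfies $R_{a,b}(s)=O(s^{\delta'})$ for all $\delta'<\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Membership implies the rate by Theorem \ref{thm:constant}. Suppose conversely that $\Delta_n=O(n^{-\delta})$. In case (i) put $\delta':=\delta'':=\delta$, and in case (ii) choose $\delta''\in(\delta',\delta)$. In both cases the closed set $S:=\set{t:\gamma(t)\le\delta''}$ satisfies, for some $c>0$,
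\begin{equation}\label{eq:gap}
\gamma\le\delta-c\ \text{ on }S,\qquad\gamma\ge\delta'+c\ \text{ outside }S.
\end{equation}
All $O$-terms in the proof of (i) and (ii) are uniform in $t$.

Put $\ell:=\log2$ and $\eps_k:=2^{-\delta k}$, and take normings with $\Delta_{2^k}(A_k,B_k)=O(\eps_k)$. By \eqref{eq:local}, for large $k$,
\begin{equation}\label{eq:dyadic}
v_t(k\ell+h)=B_k+A_k\big(\varphi_\gamma(h)+O(\eps_k)\big),\qquad0\le h\le2\ell.
\end{equation}
Express $v_t((k+1)\ell)$ and $v_t((k+2)\ell)$ by \eqref{eq:dyadic}, once with $k$ and once with $k+1$. A comparison gives
\[
A_{k+1}=2^\gamma A_k(1+O(\eps_k)),\qquad B_{k+1}=B_k+A_k\big(\varphi_\gamma(\ell)+O(\eps_k)\big).
\]
As the $\eps_k$ decay geometrically, $\log(2^{-\gamma k}A_k)$ converges uniformly. So there is a continuous function $a>0$ with $A_k=a2^{\gamma k}(1+O(\eps_k))$. By \eqref{eq:cocycle}, the continuous functions $\beta_k:=B_k-a\varphi_\gamma(k\ell)$ satisfy
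\[
\beta_{k+1}-\beta_k=O\big(2^{(\gamma-\delta)k}\big).
\]

By \eqref{eq:gap}, $\beta_k$ converges uniformly on $S$, with error $O(2^{(\gamma-\delta)k})$. Extend the limit to a function $b\in C[0,1]$ by Tietze's theorem, with $b:=0$ if $S$ is empty. Outside $S$ we have, again by \eqref{eq:gap},
\[
\abs{\beta_k-b}\le K+K\sum_{j<k}2^{(\gamma-\delta')j}=O\big(2^{(\gamma-\delta')k}\big).
\]
Inserting these bounds into \eqref{eq:dyadic} yields
\[
v_t(x)=b+a\varphi_\gamma(x)+O\big(e^{(\gamma-\delta')x}\big)\qquad\text{as }x\to\infty.
\]
For $\abs u\le1$ we thus have $v_t(x+u)-b-a\varphi_\gamma(x)=e^{\gamma x}\big(a\varphi_\gamma(u)+O(e^{-\delta'x})\big)$. Since $a$ is bounded away from zero, there is a constant $K$ such that, for large $x$ and all $t$,
\[
v_t\big(x-Ke^{-\delta'x}\big)\le b+a\varphi_\gamma(x)\le v_t\big(x+Ke^{-\delta'x}\big).
\]
If $s=\norm f_D$ is small, then $e^{-x_f(t)}=\abs{f(t)}\le s$ on $T_f$, and therefore
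\[
H_{\bfY}\big(e^{Ks^{\delta'}}f\big)\le H_{a,b}(f)\le H_{\bfY}\big(e^{-Ks^{\delta'}}f\big).
\]
Theorem \ref{thm:rate} gives $R(s)=O(s^\delta)$. Hence $R_{a,b}(s)=O(s^{\delta'})$, which proves (i) and (ii).

For (iii), put
\[
v_t(x):=\varphi_{\gamma(t)}(x)+\varphi_{\gamma(t)-\delta}(\max(x,0)),\qquad Y_t:=v_t(-\log\abs{\eta_t}).
\]
The function $v_t(x)$ is jointly continuous and strictly increasing in $x$. So $\bfY$ is a continuous process with quantile functions $v_t$, and $R\equiv0$. For $x,h\ge0$,
\[
v_t(x+h)-v_t(x)=e^{\gamma x}\big(\varphi_\gamma(h)+e^{-\delta x}\varphi_{\gamma-\delta}(h)\big).
\]
Thus $\omega(x)=O(e^{-\delta x})$, and $\Delta_n=O(n^{-\delta})$ by Theorem \ref{thm:rate}.

Suppose that $R_{a,b}(s)=O(s^{\delta'})$. Taking $f=-e^{-x}1_{\set t}$ shows that $b(t)+a(t)\varphi_\gamma(x)=v_t(x+O(e^{-\delta'x}))$ and, hence,
\begin{equation}\label{eq:resonance}
b(t)+(a(t)-1)\varphi_\gamma(x)-\varphi_{\gamma-\delta}(x)=O\big(e^{(\gamma-\delta')x}\big)\qquad\text{as }x\to\infty.
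\end{equation}
For $\gamma(t)=\delta=\delta'$ this says that $(a(t)-1)\varphi_\delta(x)-x$ is bounded, which is impossible. If $0<\gamma(t)<\delta'<\delta$, then \eqref{eq:resonance} forces $a(t)=1$ and $b(t)=1/(\delta-\gamma(t))$. Under the additional assumption in (iii), $\gamma$ takes values below and arbitrarily close to $\delta$. A function $b$ that serves for all $\delta'<\delta$ would then be unbounded, contrary to its continuity.
\end{proof}

\begin{remark}
The proofs of Proposition \ref{prop:sklar}, Theorem \ref{thm:rate}, Theorem \ref{thm:constant} and Theorem \ref{thm:delta}(i) and (ii) use only that the index set is a compact metric space, provided that the distance is defined through the fidis. These results therefore hold for continuous random fields on such spaces and, with a finite index set, for random vectors.
\end{remark}

\begin{thebibliography}{99}

\bibitem{afh13} S. Aulbach, M. Falk and M. Hofmann. On max-stable processes and the functional $D$-norm. \emph{Extremes} 16 (2013), 255--283. arXiv:1107.5136.

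\bibitem{afhz15} S. Aulbach, M. Falk, M. Hofmann and M. Zott. Max-stable processes and the functional $D$-norm revisited. \emph{Extremes} 18 (2015), 191--212. arXiv:1303.2452.

\bibitem{bvz19} A. B\"ucher, S. Volgushev and N. Zou. On second order conditions in the multivariate block maxima and peak over threshold method. \emph{J. Multivariate Anal.} 173 (2019), 604--619. arXiv:1808.10828.

\bibitem{fahure10} M. Falk, J. H\"usler and R.-D. Reiss. \emph{Laws of Small Numbers: Extremes and Rare Events}. 3rd ed., Birkh\"auser, Basel, 2011.

\bibitem{falm93} M. Falk and F. Marohn. Von Mises conditions revisited. \emph{Ann. Probab.} 21 (1993), 1310--1328.

\bibitem{falr02} M. Falk and R.-D. Reiss. A characterization of the rate of convergence in bivariate extreme value models. \emph{Statist. Probab. Lett.} 59 (2002), 341--351.

\bibitem{ginhv90} E. Gin\'e, M. G. Hahn and P. Vatan. Max-infinitely divisible and max-stable sample continuous processes. \emph{Probab. Theory Related Fields} 87 (1990), 139--165.

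\bibitem{dehal01} L. de Haan and T. Lin. On convergence toward an extreme value distribution in $C[0,1]$. \emph{Ann. Probab.} 29 (2001), 467--483.

\bibitem{dehp97} L. de Haan and L. Peng. Rates of convergence for bivariate extremes. \emph{J. Multivariate Anal.} 61 (1997), 195--230.

\bibitem{dehr96} L. de Haan and S. Resnick. Second-order regular variation and rates of convergence in extreme-value theory. \emph{Ann. Probab.} 24 (1996), 97--124.

\bibitem{dehs96} L. de Haan and U. Stadtm\"uller. Generalized regular variation of second order. \emph{J. Austral. Math. Soc. Ser. A} 61 (1996), 381--395.

\bibitem{halw79} W. J. Hall and J. A. Wellner. The rate of convergence in law of the maximum of an exponential sample. \emph{Statist. Neerlandica} 33 (1979), 151--154.

\bibitem{kauf95} E. Kaufmann. Von Mises conditions, $\delta$-neighborhoods and rates of convergence for maxima. \emph{Statist. Probab. Lett.} 25 (1995), 63--70.

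\bibitem{mich56} E. Michael. Continuous selections. I. \emph{Ann. of Math.} 63 (1956), 361--382.

\bibitem{omr88} E. Omey and S. T. Rachev. On the rate of convergence in extreme value theory. \emph{Theory Probab. Appl.} 33 (1988), 560--566.

\bibitem{omr91} E. Omey and S. T. Rachev. Rates of convergence in multivariate extreme value theory. \emph{J. Multivariate Anal.} 38 (1991), 36--50.

\bibitem{pick75} J. Pickands III. Statistical inference using extreme order statistics. \emph{Ann. Statist.} 3 (1975), 119--131.

\bibitem{root84} H. Rootz\'en. Attainable rates of convergence of maxima. \emph{Statist. Probab. Lett.} 2 (1984), 219--221.

\bibitem{smith82} R. L. Smith. Uniform rates of convergence in extreme-value theory. \emph{Adv. in Appl. Probab.} 14 (1982), 600--622.

\end{thebibliography}

\end{document}
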